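\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand\mol[1]{\mathit{Mol}/#1}
\newcommand\cp[1]{\mathbin{\#_{#1}}}
\newcommand\Cat{\mathrm{Cat}}
\newcommand\Catf{\mathrm{Cat}^{\mathsf f}_\omega}
\newcommand\mCpx{\mathrm{mCpx}}
\newcommand\Psh{\mathrm{Psh}^\infty}
\newcommand\At{\mathcal A^+}
\newcommand\DD{\mathcal D_n}
\newcommand\N{\mathsf N}
\newcommand\R{\mathsf R}
\newcommand\Rf{\mathsf R^{\mathsf f}}
\newcommand\G{\mathsf G}
\newcommand\T{\mathsf T}
\newcommand\F{\mathsf F}
\newcommand\spx[1]{\vec\Delta^{#1}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator*\colim{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
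\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\newtheorem{exm}[thm]{Example}

\title{Acyclic directed complexes model $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that marked directed complexes with acyclic atoms are a model of $(\infty,n)$-categories, for every $n\le\omega$.
The $(\infty,n)$-categories are the complexes satisfying an explicit list of filling and marking conditions; neither units nor composites are part of the structure.
The equivalence with complete $\Theta_n$-spaces is monoidal for the Gray product, and sends the nerve of any strict $\omega$-category to the higher category that it presents.
The proof combines Chanavat's pasting theorem with the fact that the mapping cylinder of an arbitrary strict functor between such complexes is again such a complex.
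\end{abstract}

\tableofcontents

\section*{Introduction}

A geometric model of higher categories is specified by a supply of shapes and a list of incomplete diagrams that must have fillers.
Quasi-categories are the prototype: one only asks that inner horns can be filled, and all the coherences of composition follow.
In higher dimensions, the cells that occur in rewriting and in diagrammatic algebra have many inputs and many outputs, and one would like a model in which they can be used as they are drawn.

Hadzihasanovic's \emph{atoms} \cite{Had} provide such shapes, and Chanavat and Hadzihasanovic have built on them the \emph{diagrammatic model} of $(\infty,n)$-categories \cite{CHmodel,CHgray,CHsemi}.
The central question about this approach is how it compares with the standard $\infty$-category $\Cat_n$ of $(\infty,n)$-categories \cite{Rezk,BSP}.
For models with marked cells, an equivalence with $\Cat_n$ has been established when the shapes are simplices \cite{Lou} or cubes \cite{DKM}.

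As a step towards such a comparison, Chanavat \cite{Cha} extended Campion's pasting theorem \cite{CamP} to a large class of directed complexes.
The theorem fails for some shapes of dimension $4$, and Chanavat conjectures that the diagrammatic model is a localisation of $\Cat_n$.
The same article singles out the \emph{directed complexes with acyclic atoms}.
They satisfy the pasting theorem, they are closed under Gray products, and their shapes include globes, simplices, cubes and all directed polygons.

In this article, we show that these complexes present all of $\Cat_n$, with no localisation and no bound on $n$.
A \emph{marked complex} is a directed complex $X$ with acyclic atoms, together with a set of cells of positive dimension.
Its \emph{realisation} $\R X$ is the $(\infty,n)$-category obtained from the strict $\omega$-category $\mol X$ of pasting diagrams in $X$ by inverting the marked cells and the arrows of dimension $>n$.
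Our main result is the following (Theorems \ref{thm:main} and \ref{thm:gray}).

\begin{thm*}
Let $n\in\mathbb N\cup\{\omega\}$.
The functor $\R$ exhibits $\Cat_n$ as the localisation of the category of marked complexes at the maps that $\R$ inverts.
This equivalence is monoidal for the Gray product.
\end{thm*}

\noindent The model has explicit fibrant objects.
We call a marked complex \emph{$n$-fibrant} if it has fillers for the admissible horns, and its marking obeys three closure rules (Definition \ref{dfn:fibrant}).
An admissible horn asks for a solution of an equation $c[x]\simeq b$, in which the context $c$ consists of marked cells.
Write $\spx p$ for the oriented $p$-simplex with all its cells of positive dimension marked.
Theorem \ref{thm:main} also contains the following.

\begin{thm*}
A marked complex $X$ is $n$-fibrant if and only if it has the extension property against all monomorphisms inverted by $\R$.
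In this case, for every marked complex $A$,
\[ \Map(\R A,\R X)\simeq\big|\Hom(A\otimes\spx\bullet,X)\big| . \]
Every $(\infty,n)$-category is the realisation of an $n$-fibrant complex.
\end{thm*}

\noindent Finally, every strict $\omega$-category $C$ has a nerve $\N C$, whose cells of shape $U$ are the strict functors $\mol U\to C$.
Theorem \ref{thm:nerve} says that it has the expected meaning.

\begin{thm*}
For every strict $\omega$-category $C$, the realisation of $\N C$ is the image of $C$ in $\Cat_n$.
\end{thm*}

\noindent A map of directed complexes sends cells to cells, whereas a functor may send a cell to a composite or to an identity.
The proof bridges this gap in two steps.
\begin{enumerate}
\item The mapping cylinder of \emph{any} strict functor $\mol X\to\mol Y$ is again a directed complex with acyclic atoms (Proposition \ref{prop:cyl}).
The image of a cell need not be round, and may have lower dimension, but the cylinder over it is always an atom.
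\item The inclusion $X\to\N(\mol X)$, which adjoins all units and composites at once, is inverted as soon as the horn inclusions and the marking rules are (Proposition \ref{prop:unit}).
Indeed, $\N(\mol X)$ is a retract of the mapping cylinder of the counit, and this cylinder is built from $X$ by filling horns.
\end{enumerate}
After this, every strict functor acts on the homotopy theory of marked complexes, and the pasting theorem identifies that homotopy theory with $\Cat_n$.

\subsection*{Relation with the diagrammatic model}

Our model is the variant without degeneracies of the diagrammatic model, restricted to acyclic shapes.
We do not settle Chanavat's conjecture, which concerns all atoms.
We show that for acyclic atoms its conclusion holds with a trivial localisation, in every dimension.
The restriction bears on the shapes of cells only: a complex may contain loops, as every non-empty fibrant complex does.

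\subsection*{Related work}

Markings and horns go back to Verity's weak complicial sets \cite{Ver}.
Our admissible horns are, up to a convention on the missing face, the marked horns of \cite{CHmodel}, which are modelled on the equations of Henry and Loubaton \cite{HL}.
Marked directed complexes are studied in \cite{CHsemi}.
The stability of marked horns under Gray products is due to Chanavat and Hadzihasanovic \cite{CHgray}; Lemma \ref{lem:product} gives a short proof for acyclic atoms.
The idea of dispensing with degeneracies comes from Rourke and Sanderson \cite{RS} and from Henry \cite{HenR,HenW}.
Cylinders of strict $\omega$-categories are a basic tool in \cite{LMW,AM}.
Proposition \ref{prop:unit} is an analogue of Maehara's theorem that orientals are free weak complicial sets \cite{Mae}, with a different proof.

Campion \cite{CamG}, Gepner and Heine \cite{GH}, and Keidar and Neuhauser \cite{KN} describe higher categories as space-valued presheaves on categories of pasting shapes.
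There, units and composites are restriction maps.
Here, the presheaves take values in sets and only have face maps.
We do not use the comparison theorems of \cite{Lou,DKM}.

\subsection*{Organisation of the article}

Section \ref{sec:cyl} recalls directed complexes and the pasting theorem, and constructs mapping cylinders.
In Section \ref{sec:marked}, we express admissibility of a horn as a linear condition on chains, define a homotopy theory $\DD$ by inverting the horn inclusions and marking rules, and compute its mapping spaces.
Section \ref{sec:comparison} proves that $\DD\simeq\Cat_n$ and gives the applications.

\section{Acyclic complexes and their mapping cylinders}\label{sec:cyl}

\subsection{Directed complexes with acyclic atoms}

We follow the terminology of \cite{Had,Cha} for molecules, atoms, their boundaries $\partial_k^\alpha$, their faces $\Delta^\alpha$ and their pastings $\cp k$.
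We write $\top$ for the greatest element of an atom, $O^k$ for the $k$-globe, and $I$ for the arrow, with elements $e\colon0\to1$.

\begin{dfn}[Complex]
The \emph{oriented Hasse diagram} of a regular directed complex has an edge $x\to y$ whenever $x\in\Delta^-y$ or $y\in\Delta^+x$.
The regular directed complex is \emph{acyclic} if this graph is.
In this article, a \emph{complex} is a presheaf of sets on the category of acyclic atoms and embeddings.
The pasting diagrams $W\to X$, with $W$ a molecule, form a strict $\omega$-category $\mol X$.
We put $D_k=\mol{O^k}$ and $\partial D_k=\mol{\partial O^k}$.
A $k$-cell $x$ of $X$ determines a strict functor $\mu_x\colon D_k\to\mol X$.
\end{dfn}

\begin{dfn}\label{dfn:facts}
We use the following facts.
\begin{enumerate}
\item A molecule whose atoms are acyclic is acyclic.
Thetas and oriented simplices are acyclic, and acyclicity is stable under Gray products and suspensions.
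A pasting diagram in an acyclic regular directed complex is an embedding \cite[Section 8.3 and Chapter 9]{Had}.
\item The Gray product extends to complexes, preserving colimits in each variable.
The cells of $X\otimes Y$ are the pairs $x\otimes y$.
For a molecule $V$, we have, by \cite[Section 7.2]{Had},
\[ \partial_j^\alpha(I\otimes V)=(\partial_0^\alpha I\otimes\partial_j^\alpha V)\cup(I\otimes\partial_{j-1}^{-\alpha}V). \]
\item If $V$ is a molecule, a strict functor $\mol V\to\mol Y$ factors uniquely as an \emph{active} functor $\mol V\to\mol W$, that is, one sending $\mathrm{id}_V$ to $\mathrm{id}_W$, followed by a pasting diagram $W\to Y$.
A strict functor $\mol X\to\mol Y$ which sends cells to cells of the same dimension comes from a map of complexes \cite[Section 1.2]{Cha}.
\end{enumerate}
\end{dfn}

\begin{dfn}[Tables]\label{dfn:tables}
Let $U$ be an acyclic regular directed complex.
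Let $\mathbb ZU$ be the chain complex with basis $U$ and differential $dx=\sum\Delta^+x-\sum\Delta^-x$.
A \emph{chain} need not be homogeneous, and is \emph{non-negative} if its coefficients are.
We write $c_i$, $c_{\le i}$, $c_{\rm ev}$ and $c_{\rm od}$ for the parts of $c$ of degree $i$, of degree at most $i$, of even degree and of odd degree.

By Steiner's theorem \cite{Ste}, \cite[Section 11.2]{Had}, the arrows $z$ of $\mol U$ correspond to the pairs $(z^-,z^+)$ of non-negative chains such that
\[ dz^-=dz^+=z^+-z^- \]
and each $z_0^\alpha$ is a single vertex.
Here $z_j^\alpha$ is the sum of the $j$-dimensional elements of $\partial_j^\alpha z$, and $y\cp jz=y+z-\partial_j^+y$.
Strict functors correspond to chain maps which preserve non-negative chains and vertices.
We identify an element of $U$ with the arrow given by its closure.
We have $\mathbb Z(U\otimes V)=\mathbb ZU\otimes\mathbb ZV$, and
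\begin{equation}\label{eq:table}
(x\otimes y)^\alpha=x^\alpha_{\rm ev}\otimes y^\alpha+x^\alpha_{\rm od}\otimes y^{-\alpha}.
\end{equation}
\end{dfn}

\subsection{Recollection on the pasting theorem}

\begin{dfn}[$(\infty,n)$-categories]\label{dfn:cat}
We write $\Psh$ for presheaves of spaces.
The $\infty$-category $\Catf$ of \emph{flagged $(\infty,\omega)$-categories} is the localisation of $\Psh(\Theta)$ at the spine inclusions.
It contains the strict $\omega$-categories as a full subcategory.
Its suspension functor $\Sigma$ extends the strict one and preserves pushouts.

Let $E_{\rm eq}$ be obtained from $[3]$, in $\Catf$, by collapsing the arrows $02$ and $13$.
For $n\in\mathbb N\cup\{\omega\}$, the $\infty$-category $\Cat_n$ is the localisation of $\Catf$ at the maps
\begin{equation}\label{eq:loc}
\Sigma^kE_{\rm eq}\to D_k\quad(k\ge0),\qquad D_k\to D_{k-1}\quad(k>n).
\end{equation}
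For $C$ in $\Cat_n$, the map $\Map(D_{k-1},C)\to\Map(D_k,C)$ is the inclusion of the invertible $k$-arrows.
Thus $D_k\to D_{k-1}$ becomes an epimorphism in $\Cat_n$, and a pushout along it inverts a $k$-arrow.
The Gray product is a biclosed monoidal structure on $\Catf$, and the localisation $\Catf\to\Cat_n$ is monoidal.
See \cite{CamG} for this material.
\end{dfn}

\begin{thm}[{\cite[Corollary 3.27 and Theorem 3.29]{Cha}}]\label{thm:pasting}
Let $X$ be a complex.
Then $\mol{X_{\le k}}$ is obtained from $\mol{X_{\le k-1}}$ by attaching a copy of $\partial D_k\to D_k$ for each $k$-cell of $X$.
This pushout holds both in strict $\omega$-categories and in $\Catf$.
Moreover, $X\mapsto\mol X$ is a monoidal functor from complexes to $\Catf$.
\end{thm}

\begin{rmk}\label{rmk:adjoint}
By induction on skeleta, $\mol-$ is left adjoint to the functor which sends a strict $\omega$-category $C$ to the complex $U\mapsto\Hom(\mol U,C)$.
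In particular, as a functor to strict $\omega$-categories, it preserves colimits.
\end{rmk}

\subsection{Mapping cylinders}

\begin{dfn}[Mapping cylinder]
Let $X,Y$ be complexes and $\F\colon\mol X\to\mol Y$ a strict functor.
Its \emph{mapping cylinder} is the pushout of strict $\omega$-categories
\[\begin{tikzcd}
\mol X\ar[r,"\F"]\ar[d,"1\otimes-"']&\mol Y\ar[d]\\
\mol{(I\otimes X)}\ar[r,"q"']&\mathrm{Cyl}(\F).
\end{tikzcd}\]
For a cell $x\colon V\to X$, we write $ex$ for $q(e\otimes x)$, and $\F_x\colon\mol V\to\mol W$ for the active part of the restriction of $\F$ along $x$.
\end{dfn}

\begin{prop}\label{prop:cyl}
There is a complex $M(\F)$ with $\mathrm{Cyl}(\F)\cong\mol{M(\F)}$.
It contains $X=0\otimes X$ and $Y$ as disjoint subcomplexes, and its other cells are the $ex$.
The cell $ex$ has shape $M(\F_x)$.
This is an acyclic atom with underlying set $V\sqcup eV\sqcup W$, and
\[ \Delta^-(e\top)=\{\top\}\cup e\Delta^+\top,\qquad\Delta^+(e\top)=W_k\cup e\Delta^-\top, \]
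where $\top$ is the greatest element of $V$, $k$ is its dimension, and $W_k$ is the set of $k$-dimensional elements of $W$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:pasting} and Remark \ref{rmk:adjoint}, $\mathrm{Cyl}(\F)$ is obtained from $\mol{(X\sqcup Y)}$ by freely adjoining the arrows $ex$, in order of dimension.
We show by induction on $k$, for all $\F$ at once, that adjoining those with $\dim x<k$ produces $\mol{M_k(\F)}$, for a complex $M_k(\F)$ whose cells have the stated shapes.
For $k=0$ there is nothing to prove.

Let $x\colon V\to X$ be a $k$-cell.
The square relating $\F_x$ to $\F$ induces a strict functor $\mol{M_k(\F_x)}\to\mol{M_k(\F)}$.
It sends cells to cells of the same dimension, so it is a map of complexes.
It sends the source and target of $e\top$ to those of $ex$.
It is therefore enough to show that $M'=M_k(\F_x)$ is the boundary of an acyclic atom whose input and output are the source and target of $e\top$.

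The cells of $M'$ form the set $V\sqcup e\partial V\sqcup W$.
For $y\in\partial V$, let $V_y$ be its closure, and let $W_y\to W$ be the pasting diagram $\F_x(y)$.
This is an embedding, since $W$ is acyclic.
The shape of $ey$ has underlying set $V_y\sqcup eV_y\sqcup W_y$, so it embeds in $M'$.
Hence $M'$ is a regular directed complex.
By the inductive description of faces, its oriented Hasse diagram consists of those of $V$ and $W$, the opposite of that of $\partial V$ on $e\partial V$, some edges from $V$ to $e\partial V$, and some edges from $e\partial V$ to $W$.
So $M'$ is acyclic.
Its pasting diagrams are thus closed subsets, and pasting is union.

For $0\le j\le k$, let $S_j^\alpha$ be the molecule $q(\partial_j^\alpha(I\otimes V))$ in $M'$.
The functor $q$ sends $0\otimes y$, $e\otimes y$ and $1\otimes y$ to $V_y$, $V_y\cup eV_y\cup W_y$ and $W_y$.
Since $\F_x$ is active, it sends $\partial_j^\alpha V$ to $\partial_j^\alpha W$.
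By \ref{dfn:facts}(2),
\[ S_j^-=\partial_j^-V\cup e\partial_{j-1}^+V\cup\partial_{j-1}^+W,\qquad
S_j^+=\partial_{j-1}^-V\cup e\partial_{j-1}^-V\cup\partial_j^+W. \]
Both have dimension $j$.
As $V$ is round, $\partial_{j-1}^+V\cap\partial_{j-1}^-V=\partial_{j-2}V$.
Therefore
\[ S_j^-\cap S_j^+=\partial_{j-1}^-V\cup e\partial_{j-2}V\cup\partial_{j-1}^+W=S_{j-1}^-\cup S_{j-1}^+, \]
where terms with a negative index are empty.
So $S_k^-$ and $S_k^+$ are round molecules of dimension $k$ which meet exactly in their common boundary, and their union is $M'$.
The atom $S_k^-\Rightarrow S_k^+$ has boundary $M'$ and the stated faces.
The description of the oriented Hasse diagram now holds with $eV$ in place of $e\partial V$, so this atom is acyclic.
\end{proof}

\begin{exm}
If $W$ is a point, $M(\F_x)$ is a cone on $V$.
If $V=O^2$ and $W=O^2\cp0I$, then $W$ is not round, but $M(\F_x)$ is a $3$-dimensional atom.
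The whisker of $W$ is a face of both of its lateral $2$-cells.
Only the roundness of $V$ was used in the proof.
\end{exm}

\begin{dfn}[Projection]\label{dfn:proj}
For an atom $V$, the chain map which sends $0\otimes y$ and $1\otimes y$ to $y$, and $e\otimes y$ to zero, defines a strict functor $\mol{(I\otimes V)}\to\mol V$, naturally in $V$.
By Remark \ref{rmk:adjoint}, these glue over any complex.
We obtain a strict functor $p\colon\mol{M(\F)}\to\mol Y$.
It restricts to $\F$ on $X$ and to the identity on $Y$, and $\dim p(ex)\le\dim x$.
\end{dfn}

\section{Marked complexes}\label{sec:marked}

From now on, we fix $n\in\mathbb N\cup\{\omega\}$.

\subsection{Admissible horns}

\begin{dfn}[Marked complex]
A \emph{marked complex} is a complex with a set of \emph{marked} cells of positive dimension.
With the maps preserving marked cells, they form a category $\mCpx$.
We write $X^\flat$ for $X$ with no cell marked, and regard complexes as marked in this way unless we say otherwise.
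If $U$ is an atom of positive dimension, $U^t$ is $U$ with only $\top$ marked.
The oriented simplex $\spx p$ and its subcomplexes always have all cells of positive dimension marked.
A cell $x\otimes y$ of a Gray product is marked if $x$ or $y$ is.
\end{dfn}

\begin{rmk}\label{rmk:skeleta}
Every monomorphism of $\mCpx$ is obtained by attaching cells along the inclusions $\partial U\to U$, in order of dimension, and then marking unmarked cells along the maps $U\to U^t$.
\end{rmk}

\begin{dfn}[Admissible horn]\label{dfn:horn}
Let $U$ be a marked acyclic atom of dimension $k+1$, and let $x\in\Delta^\alpha\top$.
The \emph{horn at $x$} is $\Lambda^xU=U\setminus\{x,\top\}$.
It is \emph{admissible} if $\top$ is marked and
\[ \partial_k^\alpha U=L_k\cp{k-1}\big(\cdots(L_1\cp0x\cp0R_1)\cdots\big)\cp{k-1}R_k, \]
where $L_i$ and $R_i$ are molecules of dimension $\le i$ whose $i$-dimensional elements are all marked.
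These molecules lie in the horn, so admissibility does not depend on whether $x$ is marked.
\end{dfn}

\begin{exm}\label{exm:full}
In a polygraph, every $k$-arrow in which a $k$-dimensional generator $x$ occurs can be written in the above form, with $\dim L_i,\dim R_i\le i$ \cite{Poly}.
Hence every horn of $\spx p$ is admissible.
\end{exm}

\begin{dfn}[Fibrant complex]\label{dfn:fibrant}
Let $E$ be the union of the oriented triangles $012$ and $123$, in which the two triangles and the edges $02$ and $13$ are marked.
Let $E'$ be $E$ with the edge $12$ also marked.
We write $\mathsf S$ for the suspension, which carries markings along.
Let $J_n$ be the set of the following maps.
\begin{enumerate}
\item[(J1)] $\Lambda^xU\to U$, for each admissible horn with $x$ unmarked.
\item[(J2)] The map which marks $x$ in $U$, for each admissible horn with $x\in\Delta^\alpha\top$ of positive dimension, such that all elements of $\Delta^{-\alpha}\top$ are marked.
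\item[(J3)] $\mathsf S^kE\to\mathsf S^kE'$, for $k\ge0$.
\item[(J4)] $U\to U^t$, for $\dim U>n$.
\end{enumerate}
A marked complex is \emph{$n$-fibrant} if it has the extension property against $J_n$.
A map is \emph{anodyne} if it is a transfinite composite of pushouts of maps in $J_n$.
\end{dfn}

\noindent Admissibility turns out to be a linear condition.

\begin{dfn}
Let $y,z$ be arrows of $\mol U$, for a marked acyclic atom $U$.
We write $y\preceq z$ if there are non-negative chains $l,r$, supported on marked elements, such that
\begin{equation}\label{eq:prec}
z^--y^-=l+r-dl,\qquad z^+-y^+=l+r+dr.
\end{equation}
\end{dfn}

\begin{lem}\label{lem:linear}
The horn $\Lambda^xU$ is admissible if and only if $x\preceq\top$.
\end{lem}

\begin{proof}
Let $L,R$ be arrows of dimension $\le i$, with components $l_i,r_i$ in degree $i$.
Passing from $y$ to $L\cp{i-1}y\cp{i-1}R$ adds $l_i+r_i-dl_i$ to $y^-$, and $l_i+r_i+dr_i$ to $y^+$.
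If the horn is admissible, we reach $\partial_k^\alpha U$ from $x$ by $k$ such steps.
One more step, a composition with $\top$, reaches $\top$.
So $x\preceq\top$.

Conversely, let $l,r$ witness $x\preceq\top$.
For $0\le i\le k+1$, put
\[ y(i)^-=x^-+l_{\le i}+r_{\le i}-d(l_{\le i}),\qquad y(i)^+=x^++l_{\le i}+r_{\le i}+d(r_{\le i}). \]
These chains agree with $\top^\pm$ in degrees $<i$, and dominate $x^\pm$ in degrees $\ge i$.
They thus define arrows, with $y(0)=x$ and $y(k+1)=\top$.
The arrows $\partial_{i-1}^-y(i)$ and $\partial_{i-1}^-y(i-1)$ agree in degrees $<i-1$, and differ by $d(l_i)$ in degree $i-1$.
So there is an arrow $L_i$ of dimension $\le i$ from the first to the second, with component $l_i$ in degree $i$.
Likewise, $r_i$ defines an arrow $R_i$ from $\partial_{i-1}^+y(i-1)$ to $\partial_{i-1}^+y(i)$.
Then $y(i)=L_i\cp{i-1}y(i-1)\cp{i-1}R_i$.

In degree $k+1$, we have $l_{k+1}+r_{k+1}=\top$.
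So $\top$ is marked, and one of $l_{k+1},r_{k+1}$ vanishes.
Hence $y(k)$ is the source or the target of $\top$.
As it contains $x$, it is $\partial_k^\alpha U$.
\end{proof}

\begin{lem}\label{lem:product}
Let $y\preceq z$ be elements of a marked acyclic atom, and let $a$ be an element of an acyclic atom.
Then $y\otimes a\preceq z\otimes a$ and $a\otimes y\preceq a\otimes z$.
\end{lem}

\begin{proof}
Let $l,r$ witness $y\preceq z$.
For the first relation, take
\[ \lambda=l_{\rm ev}\otimes a^++l_{\rm od}\otimes a^-,\qquad\rho=r_{\rm ev}\otimes a^-+r_{\rm od}\otimes a^+. \]
Since $da^\pm=a^+-a^-$, the Leibniz rule gives
\begin{align*}
\lambda-d\lambda&=(l-dl)_{\rm ev}\otimes a^-+(l-dl)_{\rm od}\otimes a^+,\\
\rho+d\rho&=(r+dr)_{\rm ev}\otimes a^++(r+dr)_{\rm od}\otimes a^-.
\end{align*}
For the second, take
\[ \lambda=a^-_{\rm ev}\otimes l+a^-_{\rm od}\otimes r,\qquad\rho=a^+_{\rm ev}\otimes r+a^+_{\rm od}\otimes l, \]
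for which
\begin{align*}
\lambda+\rho-d\lambda&=a^-_{\rm ev}\otimes(l+r-dl)+a^-_{\rm od}\otimes(l+r+dr),\\
\lambda+\rho+d\rho&=a^+_{\rm ev}\otimes(l+r+dr)+a^+_{\rm od}\otimes(l+r-dl).
\end{align*}
In both cases, $\lambda$ and $\rho$ are non-negative and supported on marked elements, and \eqref{eq:prec} follows from \eqref{eq:table}.
\end{proof}

\noindent We write $\square$ for the pushout-product associated with $\otimes$.

\begin{lem}\label{lem:simplices}
Let $p\ge1$.
If $i$ is a monomorphism and $h$ is a horn inclusion of $\spx p$, then $i\,\square\,h$ is anodyne.
If $j\in J_n$ and $b$ is the boundary inclusion of $\spx p$, then $j\,\square\,b$ is anodyne.
\end{lem}

\begin{proof}
By Remark \ref{rmk:skeleta}, we may assume that $i$ is $\partial U\to U$ or $U\to U^t$.
Suppose first that $i$ is $\partial U\to U$, or that $j$ is of type (J1).
The pushout-product is then a horn inclusion, which is admissible by Example \ref{exm:full} and Lemmas \ref{lem:linear} and \ref{lem:product}.
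For $i\,\square\,h$ with $p=1$, the missing face is unmarked, and the map is of type (J1).
In the other cases all faces of $\top$ are marked, and the map is one of type (J1) followed by one of type (J2).

If $i$ is $U\to U^t$, then $i\,\square\,h$ is of type (J2) for $p=1$, and is an isomorphism for $p\ge2$.
If $j$ is not of type (J1), it is bijective on cells.
Then $j\,\square\,b$ is an isomorphism, since every cell $y\otimes\top$ is already marked in its domain.
\end{proof}

\subsection{The homotopy theory of marked complexes}

\begin{dfn}
Let $\At$ be the full subcategory of $\mCpx$ on the objects $U$ and $U^t$, for $U$ an acyclic atom.
It is a direct category, and the boundaries of its representable presheaves are $\partial U\to U$ and $U\to U^t$.
A marked complex $X$ determines the discrete presheaf $\Hom(-,X)$ on $\At$.
We let $\DD$ be the localisation of $\Psh(\At)$ at $J_n$ and at the codiagonals of the maps $U\to U^t$.
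A map of marked complexes is a \emph{weak equivalence} if it is inverted in $\DD$.
\end{dfn}

\begin{rmk}\label{rmk:pushouts}
Attaching a cell, or marking an unmarked cell, is a pushout of presheaves of sets along a monomorphism, hence a pushout in $\Psh(\At)$.
Marking a marked cell has no effect in $\DD$, where $U\to U^t$ is an epimorphism.
So $\mCpx\to\DD$ preserves coproducts, pushouts along monomorphisms, and transfinite composites of monomorphisms.
In particular, anodyne maps are weak equivalences.
\end{rmk}

\noindent We use the homotopy theory of semi-simplicial Kan complexes \cite{RS,HenW}.
Their products, pullbacks along Kan fibrations, and limits of towers of Kan fibrations realise to homotopy limits.
A Kan fibration between them realises to an equivalence if and only if it lifts against all boundary inclusions.

\begin{dfn}[Mapping complex]\label{dfn:mapping}
For marked complexes $A$ and $X$, let $K(A,X)$ be the semi-simplicial set $\Hom(A\otimes\spx\bullet,X)$.
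Suppose that $X$ is $n$-fibrant.
By Lemma \ref{lem:simplices}, $K(A,X)$ is a Kan complex, each monomorphism $A\to B$ induces a Kan fibration $K(B,X)\to K(A,X)$, and this fibration is trivial for maps in $J_n$.
\end{dfn}

\begin{lem}\label{lem:trivial}
Let $X$ be $n$-fibrant, and let $f\colon Y\to X$ have the right lifting property against monomorphisms.
Then $f$ is a weak equivalence.
\end{lem}

\begin{proof}
Choose a section $s$ of $f$.
In the Kan complex $K(Y,X)$, choose an edge starting at $f$, and fill the outer horn formed by two copies of it.
This gives a loop at $f$.
Lift the loop to a map $H\colon Y\otimes\spx1\to Y$ with ends $\mathrm{id}_Y$ and $sf$.
Both inclusions $Y\to Y\otimes\spx1$ are anodyne.
Hence $H$, and then $sf$, are weak equivalences.
Since $fs=\mathrm{id}_X$, so is $f$.
\end{proof}

\begin{prop}\label{prop:maps}
If $X$ is $n$-fibrant, then $\Map_{\DD}(A,X)\simeq|K(A,X)|$, naturally in $A$ and $X$.
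\end{prop}

\begin{proof}
Let $X^{[p]}$ be the marked complex with $\Hom(A,X^{[p]})=\Hom(A\otimes\spx p,X)$.
Let $\widehat X$ be the colimit of this semi-simplicial object in $\Psh(\At)$.
The simplex $\spx p$ is obtained from any of its vertices by filling horns.
So Lemmas \ref{lem:simplices} and \ref{lem:trivial} show that each vertex map $X^{[p]}\to X$ is a weak equivalence.
The semi-simplex category is weakly contractible, hence $X\to\widehat X$ is an equivalence in $\DD$.

The natural map $|K(A,X)|\to\Map_{\Psh(\At)}(A,\widehat X)$ is an equivalence when $A$ is in $\At$.
Both sides take the colimits of Remark \ref{rmk:skeleta} to limits.
By induction on dimension, it is an equivalence for all $A$.
It follows from \ref{dfn:mapping} that $\widehat X$ is local for $J_n$.
It is also local for the codiagonals, since $K(U^t,X)\to K(U,X)$ is an injective Kan fibration, hence an inclusion of components.
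Thus $\widehat X$ is the localisation of $X$.
\end{proof}

\begin{prop}\label{prop:localisation}
The functor $\mCpx\to\DD$ is the localisation of $\mCpx$ at the weak equivalences.
Every object of $\DD$ is the image of an $n$-fibrant complex.
\end{prop}

\begin{proof}
Present $\DD$ by the left Bousfield localisation $\mathcal M$ of the injective model structure on simplicial presheaves over $\At$.
We construct a homotopy inverse to the inclusion $\mCpx\to\mathcal M$.

Let $Y$ be fibrant in $\mathcal M$.
The map $Y(U^t)\to Y(U)$ is a Kan fibration and a monomorphism of spaces, so it is a trivial fibration onto its image.
Replace each $Y(U^t)$ by this image, and call the result $\overline Y$.
Since $\At$ is direct, $Y\to\overline Y$ has the right lifting property against all monomorphisms.
So $\overline Y$ is equivalent to $Y$, and is fibrant because it is a retract of $Y$.

Each simplicial level $\overline Y_p$ is a marked complex.
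By fibrancy, $\overline Y_0$ is $n$-fibrant, and the vertex maps $\overline Y_p\to\overline Y_0$ lift against monomorphisms.
They are weak equivalences by Lemma \ref{lem:trivial}.
As $\overline Y$ is the homotopy colimit of its levels, $\overline Y_0\to\overline Y$ is an equivalence in $\DD$.

Let $Q$ be a fibrant replacement functor on $\mathcal M$, and consider $Z\mapsto\overline{QZ}_0$.
We have natural weak equivalences $Z\to\overline{QZ}\leftarrow\overline{QZ}_0$ in $\mathcal M$.
If $Z$ is a marked complex, the first factors through the second, by a natural map $Z\to\overline{QZ}_0$ in $\mCpx$.
This gives the required inverse.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

\subsection{Nerves of free \texorpdfstring{$\omega$}{omega}-categories}

\begin{dfn}[Nerve]
A \emph{marked $\omega$-category} is a strict $\omega$-category equipped, for each $k\ge1$, with a set of \emph{$k$-marked} arrows of dimension $\le k$.
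This set must contain the arrows of dimension $<k$ and be closed under composition.
A strict functor is \emph{marked} if it preserves these sets.
An unadorned strict $\omega$-category carries the least marking.

If $X$ is a marked complex, an arrow of $\mol X$ of dimension $\le k$ is $k$-marked when all its $k$-cells are marked.
The \emph{nerve} $\N C$ of a marked $\omega$-category has the strict functors $\mol U\to C$ as its cells of shape $U$.
Such a cell is marked when the image of $\top$ is $(\dim U)$-marked.
By Remark \ref{rmk:adjoint}, $\N$ is right adjoint to $\mol-$.
We put $\T X=\N(\mol X)$, and write $\eta\colon X\to\T X$ for the unit.
Note that $\T X$ is functorial in all marked strict functors $\mol X\to\mol Y$.
\end{dfn}

\begin{dfn}[Marked mapping cylinder]
Let $\F\colon\mol X\to\mol Y$ be a marked strict functor.
We mark in $M(\F)$ the marked cells of $X$ and $Y$, and all the cells $ex$.
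Let $i_0\colon X\to M(\F)$ and $i_1\colon Y\to M(\F)$ be the inclusions.
The projection of \ref{dfn:proj} is marked, so it has a transpose $\pi\colon M(\F)\to\T Y$, and
\[ \pi i_0=\N(\F)\,\eta,\qquad\pi i_1=\eta. \]
\end{dfn}

\begin{lem}\label{lem:cylhorn}
Let $\F\colon\mol V\to\mol W$ be active, with $V$ an acyclic atom and $W$ an acyclic molecule.
The horn of $M(\F)$ at the greatest element of $V$ is admissible.
If $W$ is an atom of the same dimension as $V$, so is the horn at the greatest element of $W$.
\end{lem}

\begin{proof}
In $\spx1$ we have $0\preceq e$ and $1\preceq e$.
By Lemma \ref{lem:product}, $0\otimes\top\preceq e\otimes\top$ and $1\otimes\top\preceq e\otimes\top$ in $\spx1\otimes V^\flat$.
The witnesses are supported on the elements $e\otimes y$.
Apply the chain map associated with $q$, which sends $e\otimes y$ to $ey$, and conclude by Lemma \ref{lem:linear}.
\end{proof}

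\begin{lem}\label{lem:anodyne}
For every marked strict functor $\F\colon\mol X\to\mol Y$, the map $i_1$ is anodyne.
If $\F$ is an identity, so that $M(\F)=\spx1\otimes X$, then $i_0$ is also anodyne.
\end{lem}

\begin{proof}
Attach to $Y$ the pairs of cells $(x,ex)$, in order of dimension.
By Lemma \ref{lem:cylhorn}, each step is a pushout of a map of type (J1).
Suppose that $x$ is marked, of dimension $k$.
Since $\F$ is marked, so are the $k$-cells of $\F(x)$.
By Proposition \ref{prop:cyl}, all output faces of $ex$ are then marked, and a pushout of a map of type (J2) marks $x$.
If $\F$ is an identity, the same argument applies with the two ends exchanged.
\end{proof}

\begin{prop}\label{prop:unit}
For every marked complex $X$, the unit $\eta\colon X\to\T X$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $\varepsilon\colon\mol{\T X}\to\mol X$ be the counit, and consider
\[ \T X\xrightarrow{\ i_0\ }M(\varepsilon)\xleftarrow{\ i_1\ }X,\qquad\pi\colon M(\varepsilon)\to\T X. \]
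We have $\pi i_1=\eta$, and $\pi i_0=\mathrm{id}$ by a triangle identity.
As $i_1$ is a weak equivalence, $\eta$ has the right inverse $i_1^{-1}i_0$ in $\DD$.

By the other triangle identity, $\varepsilon$ restricts to the identity along $\eta$.
This gives a map $H\colon\spx1\otimes X\to M(\varepsilon)$ with ends $i_0\eta$ and $i_1$.
By Lemma \ref{lem:anodyne}, $H$ and then $i_0\eta$ are weak equivalences.
So $\eta$ also has a left inverse in $\DD$.
\end{proof}

\noindent It follows that $\pi\colon M(\F)\to\T Y$ is always a weak equivalence.
We use this to show that a cell of any shape may be traded for a globe.

\begin{lem}\label{lem:globe}
Let $U$ be an acyclic atom of dimension $k$.
The squares induced by $\mu=\mu_\top\colon D_k\to\mol U$,
\[\begin{tikzcd}
\T\partial O^k\ar[r]\ar[d]&\T O^k\ar[r]\ar[d]&\T(O^k)^t\ar[d]\\
\T\partial U\ar[r]&\T U\ar[r]&\T U^t,
\end{tikzcd}\]
are pushouts in $\DD$, the second being defined for $k\ge1$.
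Moreover, the map $\T(O^k)^t\to\T O^{k-1}$ induced by $D_k\to D_{k-1}$ is a weak equivalence.
\end{lem}

\begin{proof}
Let $\partial\mu\colon\partial D_k\to\mol{\partial U}$ be the restriction of $\mu$.
Let $\mu^t$ be $\mu$, seen as a marked functor $\mol{(O^k)^t}\to\mol{U^t}$.
The maps $\eta$ and $\pi$ form a weak equivalence to the given diagram from the diagram of inclusions
\[\begin{tikzcd}
\partial O^k\ar[r]\ar[d]&O^k\ar[r]\ar[d]&(O^k)^t\ar[d]\\
M(\partial\mu)\ar[r]&M(\mu)\ar[r]&M(\mu^t).
\end{tikzcd}\]
The union $M(\partial\mu)\cup O^k$ is the horn of $M(\mu)$ at the greatest element of $U$, which is admissible by Lemma \ref{lem:cylhorn}.
So the comparison map of the first square is of type (J1).
That of the second marks the greatest element of $U$, and is of type (J2).
We conclude by Remark \ref{rmk:pushouts}.

For the last statement, the map has a section induced by the input inclusion $O^{k-1}\to(O^k)^t$, which is of type (J1).
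\end{proof}

\subsection{The equivalence}

\begin{dfn}[Realisation]
For a marked complex $X$, let $\Rf X$ be the pushout in $\Catf$ of
\[ \mol{X^\flat}\xleftarrow{\ (\mu_x)\ }\coprod_xD_{\dim x}\longrightarrow\coprod_xD_{\dim x-1}, \]
where $x$ ranges over the marked cells.
The \emph{realisation} $\R X$ is the image of $\Rf X$ in $\Cat_n$.
\end{dfn}

\begin{lem}\label{lem:saturation}
The functor $\Rf$ sends the maps (J3), and the maps (J4) for $U$ a globe, to the maps \eqref{eq:loc}.
\end{lem}

\begin{proof}
This is clear for (J4).
By Theorem \ref{thm:pasting}, $\mol{E^\flat}$ is obtained from $[3]$ by attaching edges $02$ and $13$, and a $2$-cell between each of them and the parallel composite.
Attaching such an edge and such a $2$-cell, and then collapsing the latter, is a pushout along the composite $D_1\to\partial D_2\to D_1$, which is the identity.
So $\Rf E=E_{\rm eq}$.
Likewise, $\Rf E'$ is obtained from $[3]$ by collapsing $12$, and then the two remaining generators, so it is a point.
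Finally, $\Rf\mathsf S\simeq\Sigma\Rf$, because $\Sigma$ preserves pushouts.
\end{proof}

\begin{prop}\label{prop:R}
The functor $\R$ factors through a colimit-preserving functor $\R\colon\DD\to\Cat_n$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:pasting}, $\R$ preserves the colimits which build a marked complex from the empty one as in Remark \ref{rmk:skeleta}.
By induction on dimension, it therefore agrees with the extension by colimits of its restriction to $\At$.
We check that this extension inverts the maps defining $\DD$.
The map $\R U\to\R U^t$ is a pushout of $D_k\to D_{k-1}$, where $k=\dim U$.
This deals with the codiagonals and with (J4).
Lemma \ref{lem:saturation} deals with (J3).

Consider an admissible horn as in Definition \ref{dfn:horn}, with $x$ unmarked, and a functor $\R\Lambda^xU\to C$ in $\Cat_n$.
It sends $L_i$ and $R_i$ to invertible $i$-arrows.
Composing with these arrows is thus an equivalence $c$ from the space of $k$-arrows with the boundary prescribed for $x$ to the space of $k$-arrows parallel to the image $b$ of $\partial_k^{-\alpha}U$.
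For $k\ge1$, an arrow $\xi$ is invertible if and only if $c(\xi)$ is.

By Theorem \ref{thm:pasting}, an extension of the functor to $\R U$ consists of a $k$-arrow $\xi$ and an invertible $(k+1)$-arrow between $c(\xi)$ and $b$.
By completeness, the space of extensions is the fibre of $c$ over $b$, which is contractible.
This deals with (J1).
In the situation of (J2), $b$ is invertible, hence so is $\xi$.
\end{proof}

\begin{dfn}
The restriction of the nerve to $\Theta$ extends to a colimit-preserving functor
\[ \G\colon\Psh(\Theta)\to\DD,\qquad\G\theta=\N\theta. \]
For a strict $\omega$-category $C$, there is a natural map $\gamma_C\colon\G C=\colim_{\theta\to C}\N\theta\to\N C$.
\end{dfn}

\begin{lem}\label{lem:gamma}
The functor $\G$ factors through $\Catf$.
For every unmarked complex $X$, the map $\gamma_{\mol X}$ is an equivalence.
\end{lem}

\begin{proof}
A theta is of the form $\mol P$, where the complex $P$ is an iterated pushout of globes along monomorphisms.
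Its spine is the corresponding iterated pushout in $\Psh(\Theta)$.
By Proposition \ref{prop:unit} and Remark \ref{rmk:pushouts}, $\T P$ is the corresponding iterated pushout in $\DD$.
So $\G$ inverts spine inclusions.

We prove the second claim by induction on $k=\dim X$, the empty complex being clear.
By Proposition \ref{prop:unit} and Remark \ref{rmk:pushouts}, $\T X$ is obtained from $\T X_{\le k-1}$ by attaching a map $\T\partial U\to\T U$ for each $k$-cell.
By Lemma \ref{lem:globe}, we may attach $\N\partial D_k\to\N D_k$ instead.
By Theorem \ref{thm:pasting}, $\G(\mol X)$ is obtained from $\G(\mol{X_{\le k-1}})$ by attaching $\G\partial D_k\to\G D_k$ along the same strict functors.
Now $\gamma$ is an equivalence at $D_k$ by definition, and at $\partial D_k$ and $\mol{X_{\le k-1}}$ by induction.
So it is one at $\mol X$.
An infinite-dimensional complex is the union of its skeleta, and both sides preserve this colimit.
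\end{proof}

\begin{prop}\label{prop:GR}
There is a natural equivalence $\G\Rf X\simeq X$ of functors $\mCpx\to\DD$.
\end{prop}

\begin{proof}
Let $\Phi X$ be the pushout in $\DD$ of
\[ \G(\mol{X^\flat})\longleftarrow\coprod_x\T O^{\dim x}\longrightarrow\coprod_x\T(O^{\dim x})^t, \]
where $x$ ranges over the marked cells.
There is a natural zigzag
\[ \G\Rf X\longleftarrow\Phi X\longrightarrow\T X\xleftarrow{\ \eta\ }X. \]
The first map is induced by the maps $\T(O^k)^t\to\T O^{k-1}$, and is an equivalence by Lemma \ref{lem:globe}.
The second is induced by $\gamma$ and by the marked strict functors $\mu_x$.
Now $X$ is obtained from $X^\flat$ by attaching $U\to U^t$ for each marked cell.
So the second map is an equivalence, by Proposition \ref{prop:unit}, the second square of Lemma \ref{lem:globe}, and Lemma \ref{lem:gamma}.
The third is one by Proposition \ref{prop:unit}.
\end{proof}

\begin{thm}\label{thm:main}
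The functor $\R\colon\DD\to\Cat_n$ is an equivalence.
Consequently:
\begin{enumerate}
\item $\R\colon\mCpx\to\Cat_n$ is the localisation at the maps that it inverts, and every object of $\Cat_n$ is the realisation of an $n$-fibrant complex;
\item if $X$ is $n$-fibrant, then $\Map(\R A,\R X)\simeq|K(A,X)|$ for all $A$;
\item $X$ is $n$-fibrant if and only if it has the extension property against all monomorphisms inverted by $\R$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:GR} and Lemma \ref{lem:saturation}, $\G$ inverts the maps \eqref{eq:loc}.
It thus induces a colimit-preserving functor $\G\colon\Cat_n\to\DD$.
By Proposition \ref{prop:GR} again, $\G\R$ agrees with the identity on $\At$.
Since it preserves colimits, $\G\R\simeq\mathrm{id}$.

For a strict $\omega$-category $C$, the counit $\mol{\N C}\to C$ sends marked cells to identities.
It induces a natural map $\varepsilon_C\colon\R\N C\to C$ in $\Cat_n$.
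If $C=\mol P$ for a complex $P$, then $\varepsilon_C\circ\R\eta$ is the identity, so $\varepsilon_C$ is an equivalence by Proposition \ref{prop:unit}.
In particular, $\R\G$ agrees with the identity on $\Theta$, and $\R\G\simeq\mathrm{id}$.

Statements (1) and (2) now follow from Propositions \ref{prop:localisation} and \ref{prop:maps}.
For (3), let $X$ be $n$-fibrant, and let $A\to B$ be a monomorphism inverted by $\R$.
The Kan fibration $K(B,X)\to K(A,X)$ is an equivalence by (2), so it is surjective on vertices.
The converse holds because $J_n$ consists of monomorphisms inverted by $\R$.
\end{proof}

\subsection{The Gray product}

For unmarked complexes, $\R$ is monoidal by Theorem \ref{thm:pasting}.
To take markings into account, we need to recognise invertible lax transformations on their components.

\begin{lem}\label{lem:components}
Let $k\ge1$, let $B$ be a complex, and let $C$ be in $\Cat_n$.
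A functor $\varphi\colon D_k\otimes\mol B\to C$ factors through $D_{k-1}\otimes\mol B$ if and only if it inverts $\top\otimes b$ for every cell $b$ of $B$.
\end{lem}

\begin{proof}
The map $D_k\otimes\mol B\to D_{k-1}\otimes\mol B$ sends each $\top\otimes b$ to an arrow of lower dimension, so the condition is necessary.
This map is an epimorphism, since $\otimes$ preserves colimits in each variable.
Factorisations are therefore unique, and we may construct one cell by cell.
By Theorem \ref{thm:pasting}, we may assume that $B=O^l$, and that $\varphi$ has been factored over $\partial O^l$.

Then $\varphi$ is defined on the pushout $Q$ of $D_k\otimes D_l$ along $D_k\otimes\partial D_l\to D_{k-1}\otimes\partial D_l$.
Let $Z$ be the atom $O^{k-1}\otimes O^l$.
The corresponding pushout of $\partial D_k\otimes D_l$ is $\mol{(Z\cup_{\partial Z}Z)}$, and $Q$ is obtained from it by attaching the single cell $\top\otimes\top$.
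By \eqref{eq:table}, the source and target of this cell are the greatest elements of the two copies of $Z$.
Inverting it identifies these two generators, and yields $\mol Z=D_{k-1}\otimes D_l$.
\end{proof}

\begin{thm}\label{thm:gray}
The functor $\R\colon(\mCpx,\otimes)\to(\Cat_n,\otimes)$ is monoidal.
Hence $\otimes$ preserves weak equivalences, and the equivalence of Theorem \ref{thm:main}(1) is monoidal.
\end{thm}

\begin{proof}
Both $\R A\otimes\R B$ and $\R(A\otimes B)$ receive an epimorphism from $\R A^\flat\otimes\R B^\flat\simeq\R(A\otimes B)^\flat$.
Apply Lemma \ref{lem:components} along $\mu_a$ for each marked cell $a$ of $A$, and its mirror image for each marked cell of $B$.
We find that a functor factors through $\R A\otimes\R B$ exactly when it inverts all $a\otimes b$ with $a$ or $b$ marked.
So the two epimorphisms agree.

Epimorphisms form a monoidal full subcategory of the arrow category of $\Cat_n$, with the pointwise tensor product.
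On it, the source functor induces monomorphisms of mapping spaces.
By what we have just shown, the monoidal functor $A\mapsto\R A^\flat$ therefore lifts to a monoidal functor $A\mapsto(\R A^\flat\to\R A)$.
Compose with the target functor.
\end{proof}

\subsection{Applications}

\begin{thm}\label{thm:nerve}
For every strict $\omega$-category $C$, the map $\varepsilon_C\colon\R\N C\to C$ is an equivalence in $\Cat_n$.
\end{thm}

\begin{proof}
Let $\mathcal S$ be the full subcategory of strict $\omega$-categories on the $\mol P$, with $P$ an acyclic molecule.
We saw in the proof of Theorem \ref{thm:main} that the claim holds on $\mathcal S$.
For $S$ in $\mathcal S$, the set $\Hom(S,C)$ is the colimit in spaces of the sets $\Hom(S,S')$, over $S'$ in $\mathcal S_{/C}$.

Taking for $S$ the thetas, we find that $C=\colim S'$ in $\Psh(\Theta)$, hence in $\Cat_n$.
Let $Z=\colim\N S'$ in $\Psh(\At)$.
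Then the composite $\R Z\to\R\N C\to C$ is an equivalence.

Taking for $S$ the $\omega$-categories of the acyclic atoms, we find that $Z\to\N C$ is an equivalence at every unmarked object of $\At$.
So both $Z$ and $\N C$ are obtained from $(\N C)^\flat$ by attaching families of maps $U\to U^t$.
It follows that $\R Z\to\R\N C$ is the localisation at the images of the marked cells of $\N C$.
Under the equivalence $\R Z\simeq C$, these images are given by the counit, so they are identities.
Hence $\R Z\to\R\N C$ is an equivalence, and so is $\varepsilon_C$.
\end{proof}

\begin{cor}
Let $X$ be $n$-fibrant and $A$ a marked complex.
Define $[A,X]$ by $\Hom(B,[A,X])=\Hom(A\otimes B,X)$.
Then $[A,X]$ is $n$-fibrant, and its realisation is the value at $\R X$ of the right adjoint of $\R A\otimes-$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:gray}, $A\otimes-$ preserves the monomorphisms inverted by $\R$.
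So $[A,X]$ is $n$-fibrant by Theorem \ref{thm:main}(3).
Since $K(B,[A,X])=K(A\otimes B,X)$, the second claim follows from Theorem \ref{thm:main}(1) and (2).
\end{proof}

\noindent A pasting theorem gives a contractible space of composites for one diagram at a time.
In a fibrant complex, all diagrams can be composed simultaneously.
Call a retraction of $\eta\colon X\to\T X$ a \emph{composition operator}.
It assigns a cell of shape $U$ to every strict functor $\mol U\to\mol X$, in a way that commutes strictly with faces, respects markings, and fixes the cells of $X$.
In particular, it chooses units, composites, and coherence cells of all orders.

\begin{cor}
The composition operators of an $n$-fibrant complex $X$ are the vertices of a contractible Kan complex.
In particular, $X$ is a retract of the nerve of a marked strict $\omega$-category.
\end{cor}

\begin{proof}
By Propositions \ref{prop:unit} and \ref{prop:maps}, the Kan fibration $K(\T X,X)\to K(X,X)$ is trivial.
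The vertex $\mathrm{id}_X$ extends to a map from the terminal semi-simplicial set, since a Kan complex admits degeneracies \cite{RS}.
Take the pullback along this map.
\end{proof}

\begin{comm}
Definition \ref{dfn:fibrant} makes sense for marked directed complexes with arbitrary atoms.
Discarding the cells of non-acyclic shape turns a fibrant one into an $n$-fibrant complex in our sense.
By Theorem \ref{thm:main}, it thus has an underlying object of $\Cat_n$, whose spaces of arrows are the Kan complexes $K(O^k,X)$.
Any difference between this larger theory and the standard one must come from the non-acyclic atoms.
\end{comm}

\begin{thebibliography}{99}\small
\bibitem{Poly} D.~Ara, A.~Burroni, Y.~Guiraud, P.~Malbos, F.~M\'etayer and S.~Mimram. \emph{Polygraphs: from rewriting to higher categories}. Cambridge University Press, 2025.
\bibitem{AM} D.~Ara and G.~Maltsiniotis. Joint et tranches pour les $\infty$-cat\'egories strictes. \emph{M\'em. Soc. Math. Fr.} 165, 2020.
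\bibitem{BSP} C.~Barwick and C.~Schommer-Pries. On the unicity of the theory of higher categories. \emph{J. Amer. Math. Soc.} 34, 2021.
\bibitem{CamP} T.~Campion. An $(\infty,n)$-categorical pasting theorem. arXiv:2311.00200.
\bibitem{CamG} T.~Campion. The Gray tensor product of $(\infty,n)$-categories. arXiv:2311.00205.
\bibitem{Cha} C.~Chanavat. A strengthened $(\infty,n)$-categorical pasting theorem. arXiv:2603.22242.
\bibitem{CHmodel} C.~Chanavat and A.~Hadzihasanovic. Model structures for diagrammatic $(\infty,n)$-categories. Preprint, 2024.
\bibitem{CHgray} C.~Chanavat and A.~Hadzihasanovic. Gray products of diagrammatic $(\infty,n)$-categories. Preprint, 2025.
\bibitem{CHsemi} C.~Chanavat and A.~Hadzihasanovic. Semi-strictification of $(\infty,n)$-categories. arXiv:2507.00146.
\bibitem{DKM} B.~Doherty, K.~Kapulkin and Y.~Maehara. Equivalence of cubical and simplicial approaches to $(\infty,n)$-categories. \emph{Adv. Math.} 416, 2023.
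\bibitem{GH} D.~Gepner and H.~Heine. An oriented Street--Roberts conjecture. arXiv:2606.29373.
\bibitem{Had} A.~Hadzihasanovic. \emph{Combinatorics of higher-categorical diagrams}. arXiv:2404.07273.
\bibitem{HenR} S.~Henry. Regular polygraphs and the Simpson conjecture. arXiv:1807.02627.
\bibitem{HenW} S.~Henry. Weak model categories in classical and constructive mathematics. \emph{Theory Appl. Categ.} 35, 2020.
\bibitem{HL} S.~Henry and F.~Loubaton. An inductive model structure for strict $\infty$-categories. \emph{J. Pure Appl. Algebra}, 2025.
\bibitem{KN} S.~Keidar and L.~Neuhauser. The Gray product of $(\infty,n)$-categories via lax grids. arXiv:2606.27574.
\bibitem{LMW} Y.~Lafont, F.~M\'etayer and K.~Worytkiewicz. A folk model structure on omega-cat. \emph{Adv. Math.} 224, 2010.
\bibitem{Lou} F.~Loubaton. The complicial model of $(\infty,\omega)$-categories. arXiv:2207.08504.
\bibitem{Mae} Y.~Maehara. Orientals as free weak $\omega$-categories. \emph{J. Pure Appl. Algebra} 227, 2023.
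\bibitem{Rezk} C.~Rezk. A cartesian presentation of weak $n$-categories. \emph{Geom. Topol.} 14, 2010.
\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson. $\Delta$-sets I: homotopy theory. \emph{Quart. J. Math.} 22, 1971.
\bibitem{Ste} R.~Steiner. Omega-categories and chain complexes. \emph{Homology Homotopy Appl.} 6, 2004.
\bibitem{Ver} D.~Verity. Weak complicial sets I. Basic homotopy theory. \emph{Adv. Math.} 219, 2008.
\end{thebibliography}

\end{document}
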